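# Exact results on the first-order transition of two-component polaritons in microcavities and cavity arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended two-component Bose-Hubbard model of cavity polaritons, in which a first-order transition driven by nonlinear tunneling has been found by mean-field and numerical methods. A hidden mirror symmetry gives the exact transition point and a necessary and sufficient condition for the transition to occur. For a single cavity we prove a closed asymptotic formula for the gap at this point. Its relative error is uniform through all the level crossings and into the regime where they cease. We then prove that the transition survives, at the same coupling, in infinite cavity arrays of finite filling. For generic repulsive couplings that obey the condition, this holds at large filling and weak hopping in two or more dimensions. On a four-parameter family of couplings it holds for every lattice, every hopping strength and every filling above one.

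## I. Introduction

Two interacting bosonic modes form the simplest setting for macroscopic nonlinear quantum effects, such as Josephson oscillation and self-trapping [1]. When the tunneling itself is nonlinear, new phases and level crossings appear [2,3]. Cavity polaritons are a convenient platform for these models, because their interactions are controlled by external fields [4].

Zhang *et al.* [5] proposed a polariton realization of the extended two-component Bose-Hubbard model (ETC-BHM), in which the conversion rate between the modes depends on their population difference. For strong interactions they found a first-order transition in mean-field theory, and supported it by a diagonalization for 1000 polaritons. A later mean-field study of a cavity array found a corresponding boundary between two superfluids [6]. Neither work proves the transition or gives its exact position.

As we shall see, one cavity is equivalent to a biaxial spin in a magnetic field, about which much is known. The tunnel splitting of such a spin oscillates with the field [7], and its zeros are known exactly [8]. Its size has been calculated by discrete WKB and instanton methods [9–11]. These calculations carry no error bounds, and the oscillating formula does not cover the crossover to the monotonic regime.

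In this paper we first locate the transition exactly (Theorem 1), which is elementary once the spin form is recognized. Our main results are a rigorous gap formula that covers both regimes and their crossover (Theorem 2), and proofs of the transition in cavity arrays (Theorems 3 and 4). To our knowledge these three theorems are new. The last two establish a thermodynamic transition with a finite number of polaritons per cavity.

Section II introduces the model, and Sec. III determines the transition point. Sections IV and V treat the ground state of one cavity and of an array. Section VI concludes, and the two longer proofs are given in the appendices.

## II. Model Hamiltonian

With $N_\alpha=P_\alpha^\dagger P_\alpha$ and $N=N_1+N_2$, the ETC-BHM [5] is

$$
\begin{aligned}
H={}&\frac{V_1}{2}P_1^{\dagger2}P_1^2+\frac{V_2}{2}P_2^{\dagger2}P_2^2+UN_1N_2+(N-1)T^+(P_1^\dagger P_2+{\rm h.c.})\\
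&+T^-[P_1^\dagger(N_1-N_2)P_2+{\rm h.c.}].
\end{aligned}\tag{1}
$$

An array of cavities on a lattice $\Lambda$ is described by [6]

$$
H_\Lambda=\sum_iH_i+t\sum_{b=\langle ij\rangle}\mathcal K_b,\qquad
\mathcal K_b=-\sum_{\alpha=1,2}(P_{\alpha i}^\dagger P_{\alpha j}+{\rm h.c.}),\qquad t>0.\tag{2}
$$

The operators $J_+=P_1^\dagger P_2$ and $J_z=(N_1-N_2)/2$ define a spin $J=N/2$, in terms of which

$$
H=\frac{V_1+V_2}{8}N(N-2)+\frac U4N^2+\kappa J_z^2+2T^-\{J_x,J_z\}+(N-1)\,\mathbf B\cdot\mathbf J .\tag{3}
$$

Here

$$
\kappa=\frac{V_1+V_2-2U}{2},\qquad \delta=\frac{V_1-V_2}{2},\qquad \mathbf B=(2T^+,0,\delta).
$$

We vary $T^-$ with the other couplings fixed, and assume the generic condition $\kappa\delta T^+\neq0$. Exchanging the modes reverses $(\delta,T^-)$, and $P_2\to-P_2$ reverses $(T^+,T^-)$. We may therefore take $\delta,T^+>0$ in the proofs.

The levels of Eq. (1) are written $E_0(N)\le E_1(N)\le\cdots$. The letter $C$ denotes positive constants independent of particle number and system size.

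## III. Semiclassical Hamiltonian and the transition point

A condensate with unit Bloch vector $\boldsymbol\xi$ has energy $N(N-1)g(\boldsymbol\xi)/2$, where

$$
g(\boldsymbol\xi)=g_0+\frac\kappa2\xi_z^2+2T^-\xi_x\xi_z+\mathbf B\cdot\boldsymbol\xi,\qquad g_0=\frac{V_1+V_2+2U}{4}.
$$

The component $\xi_z$ is the relative population difference. Define

$$
T_c=\frac{\kappa\,\delta\,T^+}{\delta^2-4(T^+)^2},\qquad m=\frac{\delta^2-4(T^+)^2}{\kappa|\mathbf B|}.\tag{4}
$$

For $0<m<1$ we also set

$$
c=\frac{\delta}{|\mathbf B|},\qquad s=\frac{2T^+}{|\mathbf B|},\qquad w=\sqrt{1-m^2},\qquad k=\frac{|\mathbf B|}{m}.
$$

Note that $c^2-s^2=\kappa/k\ne0$.

**Theorem 1.** *As $N\to\infty$, $2E_0(N)/N^2\to\min g$. If $0<m<1$, this limit has exactly one kink as a function of $T^-$, located at $T_c$. There its slope jumps by $4mw|c^2-s^2|$ and $\xi_z$ jumps by $2sw$. For all other $m$ the limit is differentiable everywhere.*

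*Proof.* The matrix $\begin{pmatrix}\kappa&2T^-\\2T^-&0\end{pmatrix}$ in the $(z,x)$ plane has distinct eigenvalues $\lambda_1\le0\le\lambda_3$, with axes $\mathbf e_1$ and $\mathbf e_3$. Eliminating $\xi_1^2$ gives

$$
g=g_0+\tfrac12\lambda_1+\tfrac12(\lambda_3-\lambda_1)\xi_3^2+\tfrac12|\lambda_1|\xi_y^2+\mathbf B\cdot\boldsymbol\xi .\tag{5}
$$

This expression is convex on the unit ball and affine in $\xi_1$, so its minima over the ball and the sphere agree. Eliminating $J_1^2$ from Eq. (3) and using $\langle J_a^2\rangle\ge\langle J_a\rangle^2$ gives $E_0\ge\frac12N^2\min g-O(N)$. Condensates give the matching upper bound.

If $\mathbf B\cdot\mathbf e_1\ne0$, all minimizers over the ball lie on the sphere. Since they form a convex set, there is only one.

The field $\mathbf B$ is an eigenvector of the matrix only at $T^-=T_c$. Its eigenvalue minus the other one is then $|\mathbf B|/m$. Hence $\mathbf B\cdot\mathbf e_1=0$ holds precisely when $T^-=T_c$ and $m>0$. In that case Eq. (5) has one minimizer for $m\ge1$, and for $m<1$ it has the two minimizers

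$$
\boldsymbol\xi^\pm=-m\,\mathbf e_3\pm w\,\mathbf e_1,\qquad \mathbf e_3=(s,0,c),\quad \mathbf e_1=(c,0,-s).\tag{6}
$$

The one-sided derivatives of $\min g$ are the extreme values of $\partial g/\partial T^-=2\xi_x\xi_z$ over the minimizers. Inserting Eq. (6) gives the stated jumps. ∎

Ref. [5] attributes the transition to a sign change of the effective pendulum length. That argument gives $\kappa T^+/\delta$, which is the small-$T^+$ limit of $T_c$. For their parameters $(V_1,V_2,U,T^+)=(1.5,1.7,1,0.03)$ this limit is $-0.18$, whereas $T_c=-9/32$.

Theorem 1 also shows that, for $\kappa>0$, there is no transition when $|V_1-V_2|\le4|T^+|$. Moreover, since $\xi_x^\pm=-sm\pm cw$, the relative phase switches between $0$ and $\pi$ only for $m<c$. For $c<m<1$ the transition leaves the phase unchanged.

From now on $0<m<1$. At $T^-=T_c$ the Hamiltonian becomes

$$
H=q_2(N)+kK,\qquad K=\Big[J_3+\tfrac12(N-1)m\Big]^2+s^2J_y^2 .\tag{7}
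$$

Here $q_2$ is a quadratic polynomial with leading term $g_*N^2/2$, and

$$
g_*=g_0-\tfrac12k(s^2+m^2)=\min g .
$$

Equation (7) commutes with the mirror operation

$$
\mathcal R:\qquad P_1\to cP_1+sP_2,\qquad P_2\to sP_1-cP_2,
$$

which exchanges $\boldsymbol\xi^+$ and $\boldsymbol\xi^-$. Neither $T_c$ nor $\mathcal R$ depends on $N$. Applying $\mathcal R$ in every cavity is therefore also an exact symmetry of the array.

## IV. Ground state properties of a single cavity

Let

$$
\nu=\frac{N-1}{2}\Big(1-\frac mc\Big),\qquad \binom\nu N=\frac{\nu(\nu-1)\cdots(\nu-N+1)}{N!}.
$$

**Theorem 2.** *At $T^-=T_c$ the gap $\Delta_N=E_1-E_0$ is exponentially small in $N$ and equals*

$$
\Delta_N=\frac{4kN^2s^{3/2}w^{5/2}}{w+s}\Big(\frac{2c}{w+s}\Big)^{N}\Big(\frac{cw+ms}{c+m}\Big)^{(N-1)m/c}\left|\binom\nu N\right|\Big[1+O\Big(\frac{\ln N}{N}\Big)\Big].\tag{8}
$$

*As a statement about $kK$, this is uniform on compact subsets of $0<s<1$, $0\le m<1$. For fixed couplings there are constants $c_1,c_2$ such that*

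$$
E_0=\tfrac12g_*N^2+c_1N+c_2+o(1),\qquad E_2-E_0\ge\frac{N}{C\ln N}.\tag{9}
$$

*The lowest doublet has an orthonormal basis $|N,\pm\rangle$, exchanged by $\mathcal R$, in which $2\langle\mathbf J\rangle/N\to\boldsymbol\xi^\pm$.*

The proof is given in Appendix A. The error in Eq. (8) is relative, so the formula stays accurate arbitrarily close to the zeros $\nu=0,1,\dots$ found in Ref. [8].

For fixed $m\neq c$, Stirling's formula turns Eq. (8) into

$$
\Delta_N\simeq\sqrt{\frac{32}{\pi}}\,\frac{kN^{3/2}s^{3/2}w^{5/2}}{w+s}\left|\frac{w-s}{w+s}\right|^{\frac N2}\left|\frac{cw+ms}{cw-ms}\right|^{\frac{(N-1)m}{2c}}\times
\begin{cases}|\sin\pi\nu|,&m<c,\\[2pt] 1/2,&m>c.\end{cases}
$$

The first case is the oscillating law of semiclassical spin tunneling [9,10], which is thereby proved. In particular, for $m=0$, $s^2=1/2$ and even $N$ it reproduces the Lipkin-Meshkov-Glick splitting of Ref. [10], including the prefactor.

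Neither case is valid in the crossover $m-c=O(1/N)$. Equation (8) still holds there, with $|\binom\nu N|\simeq N^{-\nu-1}/|\Gamma(-\nu)|$.

## V. Ground state properties of cavity arrays

At fixed $N$ the crossing in a single cavity is generically avoided. In an array the mirror symmetry can break spontaneously, and the transition then becomes sharp at finite filling.

For the ground state energy $E_\Lambda(T^-)$ define

$$
\mathcal D_\Lambda(\varepsilon)=E_\Lambda(T_c+\varepsilon)+E_\Lambda(T_c-\varepsilon)-2E_\Lambda(T_c).
$$

A bound $\mathcal D_\Lambda\le-\gamma|\varepsilon||\Lambda|+o(|\Lambda|)$ with $\gamma>0$ means that the slope of the energy density jumps by at least $\gamma$ at $T_c$. This is a first-order transition.

### A. Weak hopping case

Here $\Lambda$ is a box in $\mathbb Z^d$, and $E_\Lambda$ is the ground state energy of $H_\Lambda-\mu\sum_iN_i$, where $N_i$ counts the polaritons in cavity $i$. We fix $\mu=[E_0(n+1)-E_0(n-1)]/2$, evaluated at $T_c$. This is the center of the $n$th Mott lobe.

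**Theorem 3.** *Let $d\ge2$, $0<m<1$ and $g_*>0$. There are positive constants $n_0,\eta,\eta'$ such that, for every $n\ge n_0$ and $e^{-\eta n}\le t/g_*\le n^{-\eta'}$,*

$$
\mathcal D_\Lambda(\varepsilon)\le-n^2mw|c^2-s^2|\,|\varepsilon|\,|\Lambda|+O(|\partial\Lambda|)\qquad\text{for all }\varepsilon .\tag{10}
$$

The filling $n$ stays fixed as the array grows, and the transition point receives no correction in $1/n$ or $t$. Both parameter sets for which Ref. [5] found a transition satisfy $0<m<1$ and $g_*>0$.

Physically, superexchange [12] couples neighboring doublets with an Ising energy $t^2n^2w^2/g_*$, which dominates the exponentially small $\Delta_n$. Appendix B proves Eq. (10) for the full Hamiltonian, with no cutoff on the occupation numbers.

### B. Arbitrary hopping case

The condition $m=c$ is equivalent to

$$
8(T^+)^2=(V_1-V_2)(U-V_2),\tag{11}
$$

and it gives $T_c=T^+$. This leaves four of the five couplings, including $T^-$, free. On this family we combine the idea of a factorizing field [13] with the polarization argument for spinor bosons [14]. We now work at fixed total particle number $N$.

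**Theorem 4.** *Assume Eq. (11). Let $\Lambda$ be any finite connected graph, and let $t>0$ and $N\ge2$. Let $\Phi$ be the ground state of the one-component Bose-Hubbard model with hopping $t$ and interaction $V_2$. At $T^-=T_c$, both $\Phi\otimes u_+^{\otimes N}$ and $\Phi\otimes u_-^{\otimes N}$ are exact ground states, where $u_+=(0,1)$ and $u_-=(s,-c)$. Furthermore,*

$$
\mathcal D_\Lambda(\varepsilon)\le-2cs|c^2-s^2|\,|\varepsilon|\sum_i\langle N_i(N_i-1)\rangle_\Phi .\tag{12}
$$

*The sum is positive, and it is at least $|\Lambda|\,\bar n(\bar n-1)$ with $\bar n=N/|\Lambda|$.*

*Proof.* At $T^-=T^+$, comparison of coefficients using Eq. (11) gives

$$
H_i=\frac{V_2}{2}N_i(N_i-1)+A_i^\dagger A_i,\qquad A_i=\delta^{-1/2}P_{1i}(\delta P_{1i}+2T^+P_{2i}).
$$

In first quantization a state is a function of the $N$ positions with values in $(\mathbb C^2)^{\otimes N}$. Replace this function by its pointwise norm. The $V_2$ term is unchanged, and by the Cauchy-Schwarz inequality the hopping energy does not increase. Since $A_i^\dagger A_i\ge0$, the one-component ground state energy is a lower bound. Both proposed states attain it, because every $A_i$ annihilates them.

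In these states $\partial H_\Lambda/\partial T^-$ has expectation $\xi_x^\pm\xi_z^\pm\sum_i\langle N_i(N_i-1)\rangle_\Phi$. Using one of them as a trial state on each side of $T_c$ gives Eq. (12). The sum is positive because $\Phi>0$ by the Perron-Frobenius theorem. The last bound is Jensen's inequality. ∎

On this family the level crossing is exact already for two polaritons. For $V_2>0$ and $\bar n>1$ it becomes a first-order transition of the infinite array in any dimension, whether the array is insulating or superfluid. This includes the one-dimensional geometry of Ref. [6].

The exact states also give an independent check of Theorem 2 in the crossover. For one cavity, first-order degenerate perturbation theory in $\nu$ yields $\Delta_N\simeq2kNs^2c^N|\nu|/(1-c^{2N})$. As $\nu\to0$, Eq. (8) gives $2kNs^2c^N|\nu|$, in agreement.

## VI. Conclusion

We have determined when and where nonlinear tunneling drives a first-order transition in the ETC-BHM, and proved a uniform formula for the gap at that point. We have also proved that the transition occurs at the same coupling in infinite arrays of finite filling.

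All results concern the effective Hamiltonians (1) and (2), and we have not estimated the constants in Theorem 3. Away from the family (11), small fillings, one-dimensional arrays and the superfluid regime remain open.

## Appendix A: Derivation of the gap formula

### 1. Tridiagonal form

The matrix $K$ is tridiagonal in the Fock basis $|j,N-j\rangle$, a form also used in Ref. [8]. After changing the signs of some basis vectors,

$$
K_{jj}=c^2\big(j-\nu-\tfrac12\big)^2+s^2\big[j(N-j)+\tfrac N2\big],\qquad K_{j,j-1}=-\sqrt{a_jb_j},
$$

$$
a_j=s^2j(N-j+1),\qquad b_j=c^2(j-1-\nu)^2 .
$$

We assume that $b_1,\dots,b_N$ are nonzero. All estimates below are uniform, so the remaining cases follow by continuity in $m$. Put $\epsilon_N=\ln N/N$. Direct expansion gives

$$
a_j-b_{j+1}=(j-j_-)(j_+-j),\qquad j_\pm=Nx_\pm+O(1),\qquad x_\pm=\tfrac12(1-cm\pm sw),
$$

with $j_-\ge0$. The two wells lie near $j_\pm$. Set

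$$
j_0=\lfloor j_-\rfloor,\qquad \bar x=\tfrac12(1-cm),\qquad p=\lfloor N\bar x\rfloor,\qquad D=a_p-b_p=\tfrac14(Nsw)^2+O(N).
$$

Deleting site $p$ leaves two blocks $K_L$ and $K_R$. The reflection $j\to N-j$ exchanges them and sends $m\to-m$. It therefore suffices to study $K_L$ for $-1<m<1$, and primes will denote the reflected quantities.

Define

$$
\omega_j=\prod_{i=1}^j\frac{b_i}{a_i}=\Big(\frac cs\Big)^{2j}\binom\nu j^2\Big/\binom Nj,\qquad Z=\sum_{j<p}\omega_j .
$$

Then $\omega_p\omega'_{N-p}=\omega_N$, and

$$
(a_j-b_{j+1})\omega_j=a_j\omega_j-a_{j+1}\omega_{j+1}.\tag{A1}
$$

Thus $a_j\omega_j$ decreases for $j_0<j\le p$, and it does so geometrically once $j-j_0$ is of order $N$. The sites beyond $(j_0+p)/2$ carry an exponentially small fraction of $Z$.

### 2. The normalization sums

Replace $c^2/s^2$ in $\omega_j$ by a variable $z\in(0,c^2/s^2]$, keeping $\nu$ and $p$ fixed. Let $\mathbb E$ be the average with weights $\omega_j/Z$, and write

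$$
j(N-j+1)-z(j-\nu)^2=(1+z)\,y\,(d_z-y),\qquad y=j-j_-(z).
$$

Decreasing $z$ increases the left side, so $d_z-y\ge N/C$ for $j<p$. For a fixed polynomial $f$, summation by parts using Eq. (A1) gives

$$
(1+z)\,\mathbb E[f(y)\,y\,(d_z-y)]=z\,\mathbb E\big[(f(y+1)-f(y))(j-\nu)^2\big]+O(ze^{-N/C}).
$$

The choices $f=y,\,1,\,y^3,\,y^2$, in this order, yield

$$
\mathbb Ey^2=O(zN),\quad \mathbb Ey=O(z),\quad \mathbb Ey^4=O(zN^2),\quad \mathbb Ey^3=O(zN).\tag{A2}
$$

Inserting these bounds into the identities for $f=y$ and $f=1$, we find

$$
z\,\partial_z\ln Z=\mathbb Ej=j_-(z)+\frac{z[\nu-j_-(z)]^2}{(1+z)d_z^2}+O(z/N).
$$

Let $q=m/c$ and $\rho=\sqrt{1+z(1-q^2)}$, so that $\rho$ lies between $1$ and $w/s$. The quadratic formula gives

$$
j_-(z)=\frac{N+1+2z\nu}{2(1+z)}-\frac{d_z}{2},\qquad (1+z)d_z=(N-1)\rho+\frac{2[1+z(1-q)]}{\rho}+O(z/N).
$$

Adding the contribution with $q\to-q$, we obtain

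$$
z\,\partial_z\ln(ZZ')=(N-1)\Big(1-\frac{\rho}{1+z}\Big)+\frac{2}{1+z}-\frac2\rho+\frac{z(\rho^2+q^2)}{2(1+z)\rho^2}+O(z/N).
$$

Take $q\ge0$ and integrate from $z=0$, where $Z=Z'=1$. The result is

$$
ZZ'=\frac{1+O(1/N)}{(1+z)\rho}\Big(\frac{1+\rho}{2}\Big)^{2N+2}\Big[\frac{(1+q)\sqrt{1+z}}{\rho+q}\Big]^{2q(N-1)} .\tag{A3}
$$

From here on $z=c^2/s^2$, so that $1+z=s^{-2}$ and $\rho=w/s$.

### 3. Ground state of one block

For $0\le j\le p$ define

$$
A_j=\frac1{x_+-j/N},\qquad \phi_j=A_j\sqrt{\omega_j},\qquad \mathcal C_j=\sqrt{a_jb_j}\,\phi_{j-1}\phi_j=a_j\omega_jA_{j-1}A_j ,
$$

with $\mathcal C_0=0$. For $\psi_j=\phi_jf_j$ and $f_p=0$ we have the identity

$$
\langle\psi|K_L|\psi\rangle=\sum_{j=1}^p\mathcal C_j(f_j-f_{j-1})^2+\sum_{j<p}e_j\phi_j^2f_j^2,\tag{A4}
$$

where

$$
\begin{aligned}
e_j&=N\bar x-j+\frac{cm}{2}-\frac{c^2}{4}+\frac{a_j}{Nx_+-j+1}-\frac{b_{j+1}}{Nx_+-j-1}\\
&=\tfrac12Nsw+\tilde e(j/N)+O(1/N).
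\end{aligned}
$$

The function $\tilde e$ is smooth and independent of $N$. Thus $e_j$ varies by only $O(1)$ over the block.

As in Hardy inequalities for birth-death chains [15], the relevant quantity is

$$
S=\sum_{j=1}^{j_0}\frac1{\mathcal C_j}\sum_{i<j}\phi_i^2+\sum_{j=j_0+1}^{p}\frac1{\mathcal C_j}\sum_{j\le i<p}\phi_i^2 .
$$

We bound its terms by summing Eq. (A1) and using $|a_i-b_{i+1}|\ge N|i-j_-|/C$. For $j\ne j_0+1$ the $j$th term is at most $C/(N|j-j_0-1|)$. The remaining term is $O(1/N)$, because $a_{j_0+1}\ge N/C$ and $a_j\omega_j$ decreases. Hence $S=O(\epsilon_N)$. This estimate holds even when the well touches the edge $j=0$, as it does at $m=c$.

Let $\psi_L=\phi f>0$ be the normalized ground state of $K_L$, with eigenvalue $\varepsilon_L$. Equation (A4) and the trial function $f=1$ show that $\varepsilon_L-e_j=O(1)$ for all $j$.

For any function with $f_{j_0}=0$, the Cauchy-Schwarz inequality bounds $\sum\phi_j^2f_j^2$ by $S$ times the first sum in Eq. (A4). The second eigenvalue of $K_L$ therefore exceeds $\varepsilon_L$ by at least $1/(C\epsilon_N)$.

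Put $I=\mathcal C_pf_{p-1}>0$. Summing the eigenvalue equation from either end gives

$$
\mathcal C_j(f_j-f_{j-1})=-\sum_{i<j}(\varepsilon_L-e_i)\phi_i^2f_i=-I+\sum_{j\le i<p}(\varepsilon_L-e_i)\phi_i^2f_i .\tag{A5}
$$

Using the first form for $j\le j_0$ and the second for $j>j_0$, we get

$$
f_j=f_{j_0}-I\sum_{j_0<i\le j}\mathcal C_i^{-1}+O(\epsilon_N\max f).
$$

Since $I>0$, this implies $\max f\le f_{j_0}[1+O(\epsilon_N)]$. Setting $j=p$ then gives

$$
I\sum_{j_0<i\le p}\mathcal C_i^{-1}=f_{j_0}[1+O(\epsilon_N)].
$$

Near $p$ we have $\mathcal C_{j+1}/\mathcal C_j=b_p/a_p+O((p-j)/N)$, and $b_p/a_p$ is bounded away from $1$. The last sum is thus dominated by a geometric series at its upper end, and equals $[1+O(1/N)]/(D\phi_p^2)$.

It follows that $f_j=f_{j_0}[1+O(\epsilon_N)]$ for $j\le(j_0+p)/2$. Normalization and Eq. (A2) give $f_{j_0}=swZ^{-1/2}[1+O(\epsilon_N)]$. The coupling of $\psi_L$ to site $p$ is therefore

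$$
v_L=\sqrt{a_pb_p}\,\psi_L(p-1)=\frac{I}{\phi_p}=2D\sqrt{\frac{\omega_p}{Z}}\,[1+O(\epsilon_N)],\tag{A6}
$$

which is exponentially small. Finally, Eq. (A5) at $j=p$, together with Eq. (A2), gives

$$
\varepsilon_L=\tfrac12Nsw+\tilde e(x_-)+o(1).\tag{A7}
$$

### 4. Joining the blocks

Let $E'=\min e_j-1$, with the minimum taken over both blocks. The pivots of $K_L-E'$ obey $\ell_j=K_{jj}-E'-a_jb_j/\ell_{j-1}$, and $\langle p-1|(K_L-E')^{-1}|p-1\rangle=1/\ell_{p-1}$.

Set $\tilde a_j=a_jA_{j-1}/A_j$, $\tilde b_j=b_jA_j/A_{j-1}$ and $y_j=\ell_j-\tilde b_{j+1}$. The recursion becomes

$$
y_0=e_0-E',\qquad y_j=e_j-E'+\Big(\frac1{\tilde a_j}+\frac{\tilde b_j}{\tilde a_j}\frac1{y_{j-1}}\Big)^{-1}.
$$

Hence $y_j\ge1$ and $1/y_j\le1/\tilde a_j+(\tilde b_j/\tilde a_j)/y_{j-1}$. On the last $N/C$ sites $\tilde b_j/\tilde a_j$ is bounded away from $1$, so $y_j\ge N^2/C$ on the latter half of them. There the inequality is an equality up to $O(N^{-4})$. Summing the geometric series gives $y_{p-1}=D+O(N)$, that is, $\ell_{p-1}=a_p+O(N)$.

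Let $\Sigma_L(E)$ be $a_pb_p\langle p-1|(K_L-E)^{-1}|p-1\rangle$ with its pole at $\varepsilon_L$ removed, and define $\Sigma_R$ in the same way. We have shown that $\Sigma_{L,R}(E')=b_p+O(N)$. The remaining poles have positive weights and lie at least $1/(C\epsilon_N)$ above $E'$. For $|E-E'|$ up to a small multiple of $1/\epsilon_N$, it follows that

$$
F(E)\equiv K_{pp}-E-\Sigma_L-\Sigma_R=D\big[1+O\big(\epsilon_N(1+|E-E'|)\big)\big]>0 .
$$

So $K-E$ is positive on the orthogonal complement of $\psi_L$ and $\psi_R$. The third eigenvalue of $K$ is then at least $E'+1/(C\epsilon_N)$.

Restoring the two exponentially small poles shows that $K-E'>0$. By the min-max principle, the two lowest eigenvalues $\mathcal E_0<\mathcal E_1$ of $K$ lie between $E'$ and $\max(\varepsilon_L,\varepsilon_R)=E'+O(1)$. This proves the second part of Eq. (9).

The corresponding eigenvectors equal $\alpha_L\psi_L+\alpha_R\psi_R$ up to exponentially small terms. Eliminating the complement gives the exact equation

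$$
M(E)\,\alpha=E\alpha,\qquad M(E)=\begin{pmatrix}\varepsilon_L&0\\0&\varepsilon_R\end{pmatrix}-\frac1{F(E)}\begin{pmatrix}v_L^2&v_Lv_R\\v_Lv_R&v_R^2\end{pmatrix}.\tag{A8}
$$

We have $\|M(\mathcal E_1)-M(\mathcal E_0)\|\le e^{-N/C}(\mathcal E_1-\mathcal E_0)$. Hence $\mathcal E_1-\mathcal E_0$ equals the level spacing of $M(\mathcal E_0)$, up to an exponentially small relative error. That spacing is $v_Lv_R/(F|\alpha_L\alpha_R|)$, where $\alpha$ is the normalized eigenvector for $\mathcal E_0$.

The mirror symmetry determines $\alpha$. On the doublet $K=O(N)$, so Eq. (7) gives $J_3=-Nm/2+O(\sqrt N)$ there. Combine this with $J_z=cJ_3-sJ_1$ and Eq. (A2). The projection of $J_1$ onto the doublet is then

$$
\tfrac12Nw\,{\rm diag}(1,-1)+O(\sqrt N).
$$

Its eigenvectors are the states $|N,\pm\rangle$, and $\mathcal R$ exchanges them because it reverses $J_1$.

The ground state is nondegenerate, so it has $\langle J_1\rangle=0$. Therefore $\alpha_L^2-\alpha_R^2=O(N^{-1/2})$ and $|\alpha_L\alpha_R|=\frac12+O(1/N)$. With Eq. (A6),

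$$
\frac{\Delta_N}{k}=\frac{2v_Lv_R}{D}[1+O(\epsilon_N)]=2(Nsw)^2\sqrt{\frac{\omega_N}{ZZ'}}\,[1+O(\epsilon_N)].
$$

Inserting Eq. (A3) yields Eq. (8). The first row of Eq. (A8) shows that $\mathcal E_0-\varepsilon_L$ is exponentially small, so Eq. (A7) gives the first part of Eq. (9). ∎

## Appendix B: Derivation of the transition at weak hopping

We remove the first-order hopping by a local unitary transformation, following the method of Ref. [16], and then use a Peierls argument. A quantum Peierls approach to symmetry breaking has recently been developed by Yin and Lucas [17]. We give a self-contained version, based on operator inequalities and an exponential weight of Agmon type, that allows unbounded perturbations.

Throughout, $T^-=T_c$, and $o(\cdot)$ refers to $n\to\infty$ uniformly in $\Lambda$.

### 1. Superexchange

Let $\Pi_i$ project onto the doublet $|n,\pm\rangle$ of cavity $i$, and let $Q_i=1-\Pi_i$. Define

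$$
\sigma_i=|n,+\rangle\langle n,+|-|n,-\rangle\langle n,-|,\qquad h_i=Q_i[H_i-E_0(n)-\mu(N_i-n)]Q_i .
$$

Then $H_i-\mu N_i={\rm const}+h_i+O(\Delta_n)$. For large $n$, Eq. (9) and $g_*>0$ imply

$$
Q_i+(N_i-n)^2\le Ch_i .\tag{B1}
$$

For a set $X$ of sites we write $h_X=\sum_{i\in X}h_i$ and $\Pi_X=\prod_{i\in X}\Pi_i$.

Let $u_+$ and $u_-=\mathcal Ru_+$ be real spinors with Bloch vectors $\boldsymbol\xi^\pm$, so that $u_+\cdot u_-=-m$. We claim that, with suitable phases,

$$
P_\alpha|N,\pm\rangle=\sqrt N\,u_{\pm,\alpha}|N-1,\pm\rangle+o(\sqrt N).\tag{B2}
$$

Since $H$ is quartic when normal ordered, $\sum_\alpha P_\alpha^\dagger HP_\alpha=(N-2)H$. In the state $|N,\pm\rangle$, Eq. (9) then gives

$$
\sum_\alpha\langle P_\alpha^\dagger[H-E_0(N-1)]P_\alpha\rangle=(N-2)\langle H\rangle-NE_0(N-1)=O(N).
$$

The part of $P_\alpha|N,\pm\rangle$ outside the doublet thus has squared norm $O(\ln N)$.

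Because $|\boldsymbol\xi^\pm|=1$, every component of $\mathbf J/N$ has vanishing variance in $|N,\pm\rangle$. Removing a polariton changes $J_1$ by only $1/2$, so the component along $|N-1,\mp\rangle$ is $o(\sqrt N)$. The remaining coefficient follows from $\langle P_\alpha^\dagger P_\beta\rangle=Nu_{\pm,\alpha}u_{\pm,\beta}+o(N)$. This proves Eq. (B2), and comparison of norms gives the corresponding relation for $P_\alpha^\dagger$.

On a bond $b=\langle ij\rangle$ it follows that

$$
\mathcal K_b|n,\sigma\rangle|n,\sigma'\rangle=-n\,(u_\sigma\cdot u_{\sigma'})\sum_\pm|n\pm1,\sigma\rangle|n\mp1,\sigma'\rangle+o(n).
$$

Let $G_b$ be the inverse of $h_i+h_j$ on the range of $1-\Pi_b$, and zero on the range of $\Pi_b$. It is bounded by Eq. (B1). On the states in the last sum it equals $1/g_*+o(1)$, by Eq. (9). Hence

$$
\Pi_b\mathcal K_bG_b\mathcal K_b\Pi_b=\frac{n^2}{g_*}\big[(1+m^2)\Pi_b+w^2\sigma_i\sigma_j\big]+o(n^2).\tag{B3}
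$$

### 2. Local transformation

Let $S_b=G_b\mathcal K_b\Pi_b-{\rm h.c.}$ and $W=\prod_be^{-tS_b}$, with the factors arranged in $2d$ layers of disjoint bonds. Conjugation by $W$ enlarges supports by a bounded distance and preserves the mirror symmetry.

The operator $S_b$ acts only among states with $n$ or $n\pm1$ polaritons on its two sites. Both $S_b$ and $(1+h_X)^{1/2}S_b(1+h_X)^{-1/2}$ therefore have norm $n^{O(1)}$. Consequently a bound

$$
\pm Y\le n^{O(1)}(1+h_X)\tag{B4}
$$

is preserved when $Y$ is commuted with $S_b$. For $\eta'$ large it is also preserved under conjugation by $e^{-tS_b}$. The bound holds for $h_i$, and for $\mathcal K_b$ because $\pm\mathcal K_b\le N_i+N_j$.

Now expand each $W^\dagger h_iW$ and $tW^\dagger\mathcal K_bW$ through order $t^2$.

(i) The first-order terms sum to $t\sum_b(1-\Pi_b)\mathcal K_b(1-\Pi_b)$. Each summand is bounded by $Ctn(h_i+h_j)$.

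(ii) A second-order term $t^2Y$ with support $X$ obeys

$$
\pm t^2(Y-\Pi_XY\Pi_X)\le n^{O(1)}(t\,h_X+t^3),
$$

by Eqs. (B1) and (B4) and the Cauchy-Schwarz inequality. If $Y$ involves two different bonds, then $\Pi_XY\Pi_X=0$, since two such hops cannot restore the occupations. The terms involving one bond contribute $-t^2$ times Eq. (B3).

(iii) Each Taylor remainder is $t^3$ times an operator obeying Eq. (B4).

Up to a constant, we obtain

$$
W^\dagger\Big(H_\Lambda-\mu\sum_iN_i\Big)W=\sum_ih_i-\mathcal J\sum_{\langle ij\rangle}\sigma_i\sigma_j+\sum_ir_i,\qquad \pm r_i\le\zeta h_{X_i}+\beta .\tag{B5}
$$

Each $r_i$ is mirror symmetric and supported in a box $X_i\ni i$ of bounded size, and

$$
\mathcal J=\frac{t^2n^2w^2}{g_*},\qquad \zeta=tn^{O(1)},\qquad \beta=t^3n^{O(1)}+O(\Delta_n)+o(\mathcal J).
$$

Choose $\eta'$ large, and choose $\eta$ so that $\Delta_n=O(e^{-3\eta n})$. Then $\mathcal J$, $\zeta$ and $\beta/\mathcal J$ all tend to zero, uniformly over the stated range of $t$.

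### 3. Peierls argument

Add to Eq. (B5) Ising bonds to fixed spins $\sigma=1$ outside $\Lambda$. Call the result $H'$, and let $\psi$ be a ground state. Put $\mathcal H=H'-\inf H'\ge0$. For the adjoint $\Theta$ of any quantum channel, $\Theta(\mathcal H)\ge0$, and hence

$$
\mathcal H\ge H'-\Theta(H').\tag{B6}
$$

We apply this inequality twice.

First let the channel measure $Q_i$ on each site of a set $X$, and reset the excited sites to $|n,+\rangle$. For $i\in X$ we have $\Theta(h_i)=0$ and $\Theta(\sigma_i)=\sigma_i+Q_i$. The Ising energy changes by at most $2d\mathcal J\sum_{i\in X}Q_i\le h_X/2$. Equation (B6) gives

$$
h_X\le2\mathcal H+C\beta|X|+C\zeta h_{X^+},
$$

where $X^+$ is a neighborhood of $X$ of fixed radius. Successive neighborhoods grow only polynomially, so iteration for small $\zeta$ yields

$$
h_X\le4\mathcal H+C\beta|X| .\tag{B7}
$$

In particular, $\langle h_i\rangle_\psi\le C\beta$.

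Next let the channel apply $\mathcal R$ on a set $A\subset\Lambda$. Let $\partial A$ be the set of bonds of $\mathbb Z^d$ leaving $A$, and let $X$ be a neighborhood of $\partial A$ of sufficiently large fixed radius. Only the terms cut by $\partial A$ change, so

$$
\mathcal H\ge-2\mathcal J\sum_{\langle ij\rangle\in\partial A}\sigma_i\sigma_j-C\zeta h_X-C\beta|\partial A| .
$$

Call a bond broken if $\sigma_i\sigma_j\ne1$, and let $\mathcal N$ count the broken bonds in $\partial A$. On each bond,

$$
-\sigma_i\sigma_j\ge2\cdot\mathbf 1_{\rm broken}-1-Q_i-Q_j .
$$

Combining the last two inequalities with Eq. (B7) gives

$$
2\mathcal J(2\mathcal N-|\partial A|)+\tfrac12h_X\le5\mathcal H+C\beta|\partial A| .\tag{B8}
$$

Let $\langle\cdot\rangle_\lambda$ denote the expectation in the normalized vector $e^{\lambda\mathcal N}\psi$. Since $\mathcal H\psi=0$,

$$
\langle\mathcal H\rangle_\lambda={\rm Re}\,\langle\mathcal H-e^{\lambda\mathcal N}\mathcal He^{-\lambda\mathcal N}\rangle_\lambda .
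$$

The operator $\mathcal N$ commutes with all $h_i$ and $\sigma_i$, so only the $O(|\partial A|)$ terms $r_i$ near $\partial A$ contribute. For each of them the conjugation involves a bounded number of bonds. Thus

$$
\langle\mathcal H\rangle_\lambda\le Ce^{C\lambda}\big(\zeta\langle h_X\rangle_\lambda+\beta|\partial A|\big).
$$

Fix any $\lambda_0>0$. For $n$ large enough, Eq. (B8) now implies $\langle\mathcal N\rangle_\lambda\le\frac23|\partial A|$ for $0\le\lambda\le\lambda_0$. Integrating $\partial_\lambda\ln\|e^{\lambda\mathcal N}\psi\|^2=2\langle\mathcal N\rangle_\lambda$, we find

$$
{\rm Prob}_\psi\big(\mathcal N=|\partial A|\big)\le e^{-2\lambda_0|\partial A|}\,\|e^{\lambda_0\mathcal N}\psi\|^2\le e^{-2\lambda_0|\partial A|/3}.
$$

The $\sigma_i$ commute, so $\psi$ defines a joint distribution for them. If $\sigma_i\ne1$, take the connected cluster of such sites that contains $i$, and fill its holes. The resulting set $A$ has all its boundary bonds broken.

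For $d\ge2$, there are at most $C^l$ finite connected sets with connected complement that contain $i$ and have $l$ boundary bonds [18]. Therefore

$$
{\rm Prob}_\psi(\sigma_i\ne1)\le\sum_{l\ge1}\big(Ce^{-2\lambda_0/3}\big)^l\equiv\chi ,
$$

uniformly in $i$ and $\Lambda$. We can make $\chi$ arbitrarily small by increasing $\lambda_0$.

### 4. The jump in the slope

The states $W\psi$ and $(\prod_i\mathcal R_i)W\psi$ both have energy $E_\Lambda(T_c)+O(|\partial\Lambda|)$. The operator $Y_i=\partial H_i/\partial T^-=2\{J_x,J_z\}_i$ satisfies

$$
\pm Y_i\le N_i^2\le2n^2+Ch_i,\qquad \langle n,\pm|Y_i|n,\pm\rangle=n^2\xi_x^\pm\xi_z^\pm+o(n^2).
$$

By Eqs. (B4) and (B7), conjugation by $W$ changes its expectation by only $tn^{O(1)}$. Its expectations in the two states are therefore $n^2[\xi_x^\pm\xi_z^\pm+O(\sqrt\chi)+o(1)]$.

By Eq. (6), the leading terms differ by $2n^2mw|c^2-s^2|$. Choose $\lambda_0$ and then $n_0$ so that the errors total at most half of this. Using one state as a trial state on each side of $T_c$ gives Eq. (10). ∎
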